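\documentclass{amsart}

\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Disc}{\mathfrak{D}}
\newcommand{\ins}{\mathsf{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Gap Theorem for Topological Recursion at Arbitrary Reduced Singularities}
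\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singular behavior of the free energies of topological recursion, in every genus $g\geq1$, near every reduced toric mirror curve. The curve may have any number of singular points of any type, in the torus or on the toric boundary, and any contact with the boundary. The partition function is a formal Gaussian integral transform of a product of local partition functions, and the kernel of the transform is holomorphic across the discriminant. For nodal curves there is no integral, and we obtain a closed additive formula containing the conifold gap. For a cusp the local factor is the Painlev\'e I partition function.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}

Let $B_{2g}$ denote the Bernoulli numbers, and put
\[
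G_1(t)=-\frac1{12}\log t,\qquad
G_g(t)=\frac{B_{2g}}{2g(2g-2)}\,t^{2-2g}\quad(g\geq2).
\]
The \emph{conifold gap} says that, when a cycle of period $t$ collapses, the genus-$g$ free energy in the adapted polarization differs from $G_g(t)$ by a holomorphic function. The leading term was predicted by Ghoshal and Vafa \cite{GV95}, and the absence of subleading poles by Huang, Klemm, and Quackenbush \cite{HK07,HKQ09}. In Gromov--Witten theory the gap was proved by Brini \cite{Bri25} for local $\mathbb P^2$ and by Chang, Guo, You, and Zhang \cite{CGYZ26} for the quintic.

For topological recursion \cite{EO07}, Iwaki, Koike, and Takei \cite{IKT19} and Iwaki and Kidwai \cite{IK22} computed the free energies of the curves of hypergeometric type. Iorgov, Iwaki, Lisovyy, and Zhuravlov \cite{IILZ25} proved the gap at a node of the Painlev\'e I cubic. Our starting point is the theorem of Fang, Chen, Chen, and Zong \cite{FCCZ26}. It gives the gap, for $g\geq2$, at a toric mirror curve with exactly one node, under the assumptions that the node lies in the torus and is smoothed transversely, that the framing is generic, and that no punctures collide. The same authors then extended the one-node theorem to general spectral curves and expanded its remainder in graphs \cite{CCFZ26a}. They gave another proof, through the $x$-$y$ swap, in \cite{CCFZ26b}.

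These gap theorems concern one vanishing cycle. The discriminant also contains curves with several nodes, such as the maximal conifold points of \cite{CGM15}, curves tangent to the toric boundary, and curves with worse singularities, such as Argyres--Douglas points \cite{AD95}. Near the last kind the vanishing cycles intersect, so no polarization is adapted to all of them. The general results we know of there give the leading term of a scaling limit \cite{EO07}, \cite[Section~2.8]{BEO15}. This paper formulates and proves a gap theorem at all of these curves.

\subsection{Main result}\label{sec:main-result}

Let $\Delta$ be a two-dimensional lattice polygon, $S$ its toric surface, and $D\subset S$ the toric boundary. A \emph{mirror curve} is the closure in $S$ of $\{P(X,Y)=0\}$, where $P$ is a Laurent polynomial with Newton polygon $\Delta$. Its points on $D$ are the \emph{punctures}. We run the recursion with
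\[
x=\log X+f\log Y,\qquad y=\log Y,\qquad \omega_{0,1}=y\,dx.
\]
The framing $f\in\C$ is any \emph{nonresonant} one, meaning that $n_1+fn_2\neq0$ for every edge normal $(n_1,n_2)$ of $\Delta$.

Fix a reduced mirror curve $C_0$. Let $T$ be a small neighborhood of it in the linear system of all mirror curves with polygon $\Delta$. A point of a curve is \emph{special} if it is singular or is a point of tangency with $D$. The curves with a special point form the \emph{discriminant} $\Disc\subset T$.

When $C_0$ is nodal, the singular part of $F_g$ has a closed form. Normalize the bidifferential on the vanishing cycles and on a fixed set of $A$-cycles of the normalization of $C_0$.

\begin{thm}[Additive gap; $=$ Corollary~\ref{cor:nodal}]\label{thm:intro-nodal}
Suppose that all singular points of $C_0$ are nodes. For every $g\geq1$,
\[
F_g=\sum_jG_g(t_j)-\sum_{\{l,l'\}}G_g(z_l-z_{l'})+H_g,\qquad H_g\in\Ocal(T).
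\]
The $t_j$ are the vanishing periods: one for each node in the torus, and $(C_0\cdot D)_p$ for each node $p\in D$. The second sum runs over the pairs of punctures that tend to the same point of $C_0$, and $z_l$ is the logarithm of the corresponding root of the edge polynomial.
\end{thm}

Now let $C_0$ be arbitrary. The Milnor fiber at a special point $p$ has genus $h_p=\delta_p-r_p+1$, where $\delta_p$ is the delta invariant and $r_p$ the number of branches. Thus $h_p=0$ exactly when $p$ is a smooth point or a node. Put $h=\sum_ph_p$. A \emph{marking} is a choice of $h_p$ pairs of dual cycles in each Milnor fiber. It determines periods $a=(a_p)\in\C^h$, a polarization, and a partition function $Z=\exp\sum_{g\geq0}\hbar^{2g-2}F_g$.

To each special point we attach a \emph{model}, a family of spectral curves constructed from the germ of $C_0$ at $p$ and the Poisson structure of $S$ there. Its partition function $Z^p(a_p,c_p,m_p)$ depends on $h_p$ periods $a_p$, on $h_p$ couplings $c_p$, and on masses $m_p$. For an ADE singularity in the torus the model is the usual miniversal polynomial family. For a node this is the Gaussian curve. For a cusp it is $y^2=x^3+cx+u$, the spectral curve of Painlev\'e I \cite{Iwa20}.

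\begin{thm}[General gap; $=$ Theorem~\ref{thm:main} $+$ Proposition~\ref{prop:toric}]\label{thm:intro-main}
Let $C_0$ be any reduced mirror curve. There are holomorphic coordinates $(u,s)$ on $T$, with $u\in\C^h$, and holomorphic functions $m_p(s)$ and $H_g(u,s)$, $g\geq0$, on all of $T$, such that on $T\setminus\Disc$, for every marking,
\begin{equation}\label{eq:intro-main}
Z(a,s)=\iint\exp\Bigl(\sum_{g\geq0}\hbar^{2g-2}H_g(u,s)-\hbar^{-2}\,u\cdot c\Bigr)\prod_pZ^p\bigl(a_p,c_p,m_p(s)\bigr)\,du\,dc.
\end{equation}
The integral is a formal Gaussian integral in $2h$ variables. The neighborhood $T$ does not depend on $g$, and the functions $H_g$ do not depend on the marking.
\end{thm}

In genus $g\geq2$, formula \eqref{eq:intro-main} says that $F_g=\sum_pF_g^p+\Gamma_g+H_g$, where $\Gamma_g$ is an explicit finite sum of graphs built from lower genera. So the lower genera and the models fix $F_g$ up to one holomorphic function, as in the conifold gap. The integral cannot be dropped, already at a cusp (Remark~\ref{rem:necessary}). At ADE points the formula gives the scaling limit together with its corrections (Corollary~\ref{cor:ADE}).

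Both theorems pull back to any family of mirror curves through $C_0$ that is not contained in $\Disc$, so no transversality is needed. We do not treat nonreduced curves, whose singularities are not isolated, or the finitely many resonant framings, which call for logarithmic recursion. All identities are formal in $\hbar$.

\subsection{Method}

The proof has three parts. First, we prove the additive gap at nodes and simple tangencies, in an arbitrary family of spectral curves. We move the residues to fixed contours, as in \cite{IILZ25,FCCZ26}, and compare with a decoupled curve through variational formulas, as in \cite{CCFZ26a}. A tangency decouples to the Bessel curve, which explains the minus sign in Theorem~\ref{thm:intro-nodal}.

Second, we construct the models and a map from $T$ to their bases that preserves all periods in the Milnor fibers. This uses isochore versal deformations \cite{CdV03,Gar04} and the symplectic form of Varchenko and Givental \cite{VG82}, which we adapt to points on $D$.

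Third, we solve \eqref{eq:intro-main} for the $H_g$ on $T\setminus\Disc$. A change of marking acts on $Z$ and on $\prod Z^p$ by the same Fourier transform in $a$ \cite{ABK08,EMO07}. This transform commutes with the integral, so $H_g$ is single-valued. At a general point of $\Disc$ we may therefore use a marking adapted to that point. There the poles of $Z$ and $\prod Z^p$ cancel, and they are independent of $c$. Hence $H_g$ extends in codimension one, and then everywhere by Hartogs' theorem.

Section~\ref{sec:setup} fixes the conventions. Sections~\ref{sec:nodes}, \ref{sec:models}, and~\ref{sec:assembly} carry out the three parts.

\subsection{Statement on the usage of artificial intelligence}

This paper was written by an AI system.

\section{Setup and variational formulas}\label{sec:setup}

This section defines a class of families containing both the mirror curves and their models, and records how the recursion varies in such a family.

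\subsection{Spectral families}\label{sec:families}

The following is a logarithmic version of the setting of curves in a foliated symplectic surface \cite{KS18}. Bases are polydiscs centered at $0$. We shrink them finitely many times, independently of the genus $g$.

\begin{defn}\label{def:family}
A \emph{spectral family} is a proper flat holomorphic family of connected reduced curves $C_b$, $b\in T$, with a finite, possibly empty, set of disjoint sections through the smooth locus, called \emph{ends}, and with the following structure.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Off the ends, the family is covered by charts in which $C_b=\{E(\xi,z;b)=0\}\subset\C^2$, and $\xi$ is nonconstant on every branch. Each chart carries a form $\vartheta=z\,d\xi/\xi^e$ with $e\in\{0,1\}$. Changes of chart are independent of $b$, make the new $\xi$ a function of the old one, and change $\vartheta$ by a one-form in $\xi$ alone.
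\item Near each end, $\xi$ is a $b$-independent function of a fiber coordinate.
\item For general $b$, the curve $C_b$ is smooth and transverse to $D$, and $d\xi$ has simple zeros off the ends. Here $D=\{\xi=0\}$ in charts with $e=1$, and $D$ is empty in the others.
\end{enumerate}
\end{defn}

Punctures, special points, and $\Disc$ are defined as in Section~\ref{sec:main-result}. Fibers over $T\setminus\Disc$ are \emph{regular}. Off $D$ we can always use a chart with $e=0$. For a tangent vector $\partial$ at $b$, the \emph{deformation form}
\[
\Omega_\partial=-\frac{\partial E}{E_z}\,\frac{d\xi}{\xi^e}
\]
is the derivative of $\vartheta$ at fixed $\xi$. It is independent of the chart. Off the ends it is a section of $\Kcal_{C_b}(D)$, where $\Kcal$ denotes the dualizing sheaf.

For mirror curves we take $(\xi,z)=(x,y)$ in the torus. Near a boundary point choose monomial coordinates $(X',Y')$ with $D=\{Y'=0\}$. Then $x=\nu_1\log X'+\nu_2\log Y'$, and $\nu_2\neq0$ by nonresonance. Put $\xi=\exp(x/\nu_2)$ and $z=\pm\log X'+\mathrm{const}$. For the appropriate sign, $y\,dx=z\,d\xi/\xi$ modulo a one-form in $\xi$.

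\subsection{Recursion conventions}

The \emph{ramification points} of a regular fiber are the zeros of $d\xi$ off the ends. They lie off $D$, and $dz\neq0$ at each. A \emph{polarization} is a Lagrangian subspace $\Lcal\subset H_1(C_b,\Q)$, transported flatly in $b$. Let $B$ be the fundamental bidifferential with zero periods on $\Lcal$. For germs $\psi$ and $\eta$ of functions and one-forms at the ramification points $o$, write
\[
\langle\psi,\eta\rangle=\sum_o\Res_o\psi\eta,
\]
and likewise in several variables.

Suppose the ramification points are simple, with local involutions $\sigma$, and put $\eta^\odd=\frac12(\eta-\sigma^*\eta)$. We use the conventions of \cite{FCCZ26}. Thus $\omega_{0,1}=\vartheta$, $\omega_{0,2}=B$, and for $2g-2+n>0$,
\begin{equation}\label{eq:TR}
\omega_{g,n}(q_0,I)=\sum_o\Res_{q=o}\frac{\frac12\int_{\sigma q}^qB(q_0,\cdot)}{2\vartheta^\odd(q)}\,Q'_{g,n}(q;I).
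\end{equation}
Here
\[
Q_{g,n}(q;I)=\omega_{g-1,n+1}(q,\sigma q,I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(q,I_1)\,\omega_{g_2,|I_2|+1}(\sigma q,I_2),
\]
and the prime omits the terms containing $\omega_{0,1}$. With local primitives $d\Phi=\vartheta$ and $d\Psi_\partial=\Omega_\partial$, the free energies are given by
\begin{equation}\label{eq:Fg}
F_g=\omega_{g,0}=\frac{\langle\Phi,\omega_{g,1}\rangle}{2-2g}\quad(g\geq2),\qquad
\partial F_1=\langle\Psi_\partial,\omega_{1,1}\rangle.
\end{equation}
The second formula defines $F_1$ up to a constant; see the comment after Lemma~\ref{lem:variation}. We ignore additive constants in genus one throughout.

The recursion only involves the germs of $\xi$, $z$, and $B$ at the ramification points, so it makes sense for such \emph{local data}. We use the following standard facts \cite{EO07,BEO15,BS17}. The stable correlators are symmetric, and their poles lie at the ramification points and have no residue. They are fixed by the projection $\Pcal\eta(q_0)=\langle\int B(q_0,\cdot),\eta\rangle$, which kills holomorphic forms. Finally, the \emph{loop equations} hold: near each ramification point,
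\[
\frac{\omega_{g,n}(q,I)+\omega_{g,n}(\sigma q,I)}{d\xi}\quad\text{and}\quad\frac{Q_{g,n}(q;I)}{d\xi^2}
\]
are holomorphic functions of $\xi$. By the first equation, $\sigma$-invariant germs pair to zero with stable correlators. So a change of $\vartheta$ by a one-form in $\xi$ affects neither these correlators nor $F_g$.

Multiple zeros of $d\xi$ are handled by continuity, using the next known result; see also \cite{BE13,BBCKS23}.

\begin{lem}[Colliding ramification points]\label{lem:collide}
Let $\xi$, $z$, and $B$ depend holomorphically on parameters, on a fixed finite union of discs, with $e=0$. Assume that $dz$ has no zeros, that $d\xi$ has no zeros near the boundary, and that the zeros of $d\xi$ are simple for general parameters. Then the stable correlators, with arguments near the boundary, extend holomorphically to all parameter values. So do the right sides of \eqref{eq:Fg}.
\end{lem}

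\begin{proof}
By \cite[Definition~2.8 and Theorem~2.15]{ABDKS25}, the recursion can be written as $\omega_{g,n}=\Pcal\bar\omega_{g,n}$. Here $\bar\omega_{g,n}$ is a universal differential polynomial in $\xi$, $z$, and the earlier correlators, with $B$ regularized on the diagonal, and its only denominators are $d\xi$ and $dz$. It does not involve $\sigma$. Replace the residues by integrals over circles near the boundary, and use induction.
\end{proof}

\subsection{Variational formulas}

The next formulas are due to Eynard and Orantin \cite[Sections~5 and~6]{EO07}. We include a proof because we need them for local data and with our signs.

\begin{lem}\label{lem:variation}
Assume the ramification points are simple. A dot denotes a derivative at fixed $\xi$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Consider either regular fibers of a spectral family, or local data in which only $z$ varies. If $\dot\vartheta=d\Psi$, then $\dot\omega_{g,n}=\langle\Psi,\omega_{g,n+1}\rangle$ for $(g,n)=(0,2)$ and for all stable $(g,n)$, including $n=0$.
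\item Consider local data in which only $B$ varies, with $\dot B=d_1d_2\varphi$ for a symmetric holomorphic germ $\varphi$. For all stable $(g,n)$, including $n=0$,
\[
\dot\omega_{g,n}(I)\equiv\frac12\Bigl\langle\varphi,\ \omega_{g-1,n+2}(\cdot,\cdot,I)+\sum_{\rm stable}\omega_{g_1,|I_1|+1}(\cdot,I_1)\,\omega_{g_2,|I_2|+1}(\cdot,I_2)\Bigr\rangle
\]
modulo terms that are holomorphic in one of the variables of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: uniqueness.} The derivatives $\dot\omega_{g,n}$, $n\geq1$, solve the linearized loop equations. Suppose another solution agrees with them in type $(0,1)$. Let $\eta$ be the difference, as a form in the first variable, in a type with $2g-2+n$ minimal among those where they disagree. Then $\eta+\sigma^*\eta$ is holomorphic and $\vartheta^\odd\eta^\odd=O(d\xi^2)$. Both $\vartheta^\odd$ and $d\xi^2$ vanish to order exactly two, so $\eta$ is holomorphic at the ramification points. It is therefore zero as soon as $\eta=\Pcal\eta$.

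\emph{Step 2: the insertion operator.} Let $\psi$ be a holomorphic germ. Let $\ins$ add one argument to a correlator and integrate it against $\psi/2\pi i$, over circles that enclose the ramification points and any nearby arguments. We extend $\ins$ to products by the Leibniz rule, and $\ins^2$ adds two arguments. Then $\ins\omega_{0,1}=d\psi$ and $\ins\omega_{0,0}=0$, and otherwise $\ins\omega_{g,n}=\langle\psi,\omega_{g,n+1}\rangle$. The expression $\ins Q_{g,n}$ is an integral of $Q_{g,n+1}$ over a contour away from $q$. So $\ins Q_{g,n}/d\xi^2$ is holomorphic in $\xi$. The same holds for $\ins^2$ and for the first loop equation.

\emph{Step 3: part (1) for $n\geq1$.} By Step~2 with $\psi=\Psi$, the forms $\ins\omega_{g,n}$ solve the linearized equations. If only $z$ varies, then $\Pcal$ is constant and $\eta=\Pcal\eta$. In a spectral family, transport at fixed $\xi$ is holomorphic away from the ramification points, including at the punctures and ends, and it preserves the double pole of $B$. So $\eta$ is a global holomorphic form with zero periods on $\Lcal$, and it vanishes.

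\emph{Step 4: part (2) for $n\geq1$.} Each Laurent coefficient of the identity is linear in finitely many Taylor coefficients of $\varphi$. So we may take $\varphi=\psi\otimes\psi$. Consider the forms
\[
\tfrac12\ins^2\omega_{g-1,n}(I)+\tfrac12\sum\ins\omega_{g_1,|I_1|}(I_1)\,\ins\omega_{g_2,|I_2|}(I_2),
\]
summed over all splittings. They equal $0$ in type $(0,1)$ and $\dot B$ in type $(0,2)$. Substituting them into the linearization of $Q_{g,n}$ gives
\[
\tfrac12\ins^2Q_{g-1,n}+\sum\ins\omega_{g_1,|I_1|}\,\ins Q_{g_2,|I_2|+1},
\]
and similarly for the first loop equation. So they solve the linearized equations. In a stable type, applying $1-\Pcal$ in the variable $q_0$ to these forms or to $\dot\omega_{g,n}$ gives the same result, $d\psi(q_0)\langle\psi,\omega_{g,n}\rangle$. Hence $\eta=\Pcal\eta$. The terms with a factor $\ins\omega_{0,1}$ are the holomorphic terms omitted in the statement.

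\emph{Step 5: the case $n=0$.} Rescaling $z$ in part (1) gives $\langle\Phi,\omega_{g,n+1}\rangle=(2-2g-n)\omega_{g,n}$. Differentiate \eqref{eq:Fg}, insert the formula for $\dot\omega_{g,1}$, and apply this identity. In both parts the result is $2-2g$ times the claimed expression.
\end{proof}

Part (1) and the symmetry of $\omega_{1,2}$ show that the one-form defining $F_1$ in \eqref{eq:Fg} is closed.

\section{The gap at nodes and simple tangencies}\label{sec:nodes}

This section proves the additive gap in an arbitrary spectral family. Call a fiber \emph{elementary} if each of its special points is a node off $D$ or a smooth point where the intersection number with $D$ is two. Suppose $C_0$ is elementary, and number its special points by $j$.
\begin{itemize}
\item At a node with vanishing cycle $\gamma_j$, put $t_j=\frac1{2\pi i}\oint_{\gamma_j}\vartheta$ and $\varepsilon_j=1$.
\item At a tangency, let $t_j$ be the difference of the values of $z$ at the two nearby punctures, and put $\varepsilon_j=-1$.
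\end{itemize}
A polarization $\Lcal$ is \emph{adapted} if it contains all the $\gamma_j$. It is then invariant under monodromy, and it has a basis represented in the smooth locus of $C_0$.

\begin{thm}[Gap at elementary fibers]\label{thm:elementary}
In any spectral family with elementary central fiber, and for any adapted polarization, the functions
\[
F_g-\sum_j\varepsilon_jG_g(t_j),\qquad g\geq1,
\]
extend holomorphically to a neighborhood of $0$.
\end{thm}

This contains the gap formula of \cite[Theorem~1.1]{FCCZ26}, on regarding the punctures there as ends.

\subsection{The bidifferential}

\begin{lem}\label{lem:B}
Let $C_0$ be elementary and $\Lcal$ adapted. A section of $\Kcal_{C_0}$ with zero periods on $\Lcal$ vanishes. The bidifferential $B$ extends holomorphically in $b$ to pairs of smooth points of all fibers, with its usual double pole.
\end{lem}

\begin{proof}
Such a section has no residues at the nodes, so it is holomorphic on the normalization. The image of $\Lcal$ in the homology of the normalization is Lagrangian, so the section is zero.

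For a smooth point $q\in C_b$, duality gives $H^1(\Kcal_{C_b}(2q))=0$. By Grauert's theorem the spaces $H^0(\Kcal_{C_b}(2q))$ form a vector bundle over the pairs $(b,q)$, of rank $\dim\Lcal+1$. The leading coefficient at $q$ and the periods on $\Lcal$ define a holomorphic map to a trivial bundle of the same rank. This map is injective on every fiber, by the residue theorem and the first assertion. Its inverse gives $B(\cdot,q)$.
\end{proof}

\subsection{Proof of the elementary gap}

We cite two evaluations from \cite{IKT19}; see also \cite{IK22}. Both are for $g\geq2$ and for the standard bidifferential of $\mathbb P^1$.
\begin{itemize}
\item \emph{Weber curve.} For $v^2=w^2-\tau$, with projection $w$ and $\vartheta=M_0\,v\,dw$, one has $F_g=G_g(t)$ with $t=-M_0\tau/2$.
\item \emph{Bessel curve.} For $\xi=\zeta^2-\tau$ and $\vartheta=M_0\,\zeta^2d\zeta/(\zeta^2-\tau)$, one has $F_g=-G_g(t)$ with $t=M_0\sqrt\tau$.
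\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
Until Step~6, assume that $d\xi$ is nonzero on both branches of every node, and that its zeros on $C_0\setminus D$ are simple.

\emph{Step 1: the pieces.} For $b$ near $0$ the ramification points lie in finitely many disjoint \emph{pieces}. Each carries an involution $\sigma$ preserving $\xi$, and on each $\vartheta^\odd$ vanishes only at the ramification points. There are three kinds.

Around a simple zero of $d\xi$ off $D$ we take a small disc.

At a node, Weierstrass preparation in $z$ and then in $\xi$ puts the curve in the form $v^2=w^2-\tau(b)$, with $w=\xi-\xi_0(b)$. Then $\vartheta^\odd=M\varpi$, where $\varpi=v\,dw$ and $M(w,b)$ is a unit. The piece is the annulus $\{|w_\pm|<R\}$, where $w_\pm=w\pm v$ and $w_+w_-=\tau$. The involution exchanges $w_+$ and $w_-$.

At a tangency, the Morse lemma gives a coordinate $\zeta$ with $\xi=\zeta^2-\tau(b)$. Then $\vartheta^\odd=M\varpi$, where $\varpi=\zeta^2d\zeta/(\zeta^2-\tau)$ and $M(\zeta^2,b)$ is a unit. The piece is a disc.

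In the last two cases there is a holomorphic function $M_0(b)=M(0,b)+O(\tau)$ such that $(M-M_0)\varpi$ is holomorphic and exact on the piece. At a tangency, $M_0=M(\tau,b)$. At a node, $M_0=\oint M\varpi/\oint\varpi$. This is holomorphic because $\oint w^nv\,dw$ vanishes for odd $n$ and is a constant times $\tau^{n/2+1}$ for even $n$. Up to sign, $t_j$ is $M_0\tau/2$ at a node and $M_0\sqrt\tau$ at a tangency. The discriminant is the union of the sets $\{\tau=0\}$.

Each boundary circle of a piece has an open collar with a coordinate valid for all $b$. Call an object \emph{tame} if its restriction to the collars extends holomorphically in $b$ across $\Disc$. A tame holomorphic one-form with zero period on a piece has a tame primitive. On an annulus this primitive is
\begin{equation}\label{eq:laurent}
\sum_{k\geq1}\bigl(\psi_k^+w_+^k+\psi_k^-w_-^k\bigr),
\end{equation}
and its coefficients are Cauchy integrals in the collars. The same applies in two variables.

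\emph{Step 2: interpolation.} Let $B^0$ be zero between different pieces. On each piece let it be the standard bidifferential in $w_+$, in $\zeta$, or in a disc coordinate. It is tame, since it equals $-\tau\,dw_+dw_-'/(w_+w_-'-\tau)^2$ between the two collars of an annulus. By Lemma~\ref{lem:B}, $B-B^0$ is holomorphic and tame. It has zero periods on the pieces because $\Lcal$ is adapted. So $B-B^0=d_1d_2\varphi$ with $\varphi$ symmetric, tame, and single-valued on products of pieces. Likewise $(M-M_0)\varpi=d\Psi$ with $\Psi$ tame. For $\theta\in[0,1]$ consider the local data
\[
B^\theta=B^0+\theta\,d_1d_2\varphi,\qquad
\vartheta^\theta=M_0\varpi+\theta\,d\Psi .
\]
On discs of the first kind we put $\vartheta^\theta=\vartheta$ and $\Psi=0$. The pieces are chosen so small that $M_0+\theta(M-M_0)$ has no zeros. At $\theta=1$ these data have the original correlators and free energies.

\emph{Step 3: the stable correlators $\omega^\theta_{g,n}$ are tame.} Place the arguments in the collars. In each piece choose a $\sigma$-invariant contour in the collars, separating the arguments from the ramification points. Inside the contour, $B^\theta(q_0,\cdot)$ has a single-valued tame primitive. So the integrand of \eqref{eq:TR} is single-valued there, and its only poles are the ramification points. The residue sum is thus an integral over the contour. On the contour the denominator is tame and has no zeros for any $b$. The claim follows by induction on $2g-2+n$, with holomorphic dependence on $\theta$.

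\emph{Step 4: genus $g\geq2$.} By Lemma~\ref{lem:variation},
\[
\partial_\theta F_g^\theta=\langle\Psi,\omega^\theta_{g,1}\rangle+\frac12\Bigl\langle\varphi,\ \omega^\theta_{g-1,2}+\sum_{k=1}^{g-1}\omega^\theta_{k,1}\,\omega^\theta_{g-k,1}\Bigr\rangle.
\]
Since $\Psi$ and $\varphi$ are single-valued on the pieces, the pairings are integrals of tame forms over the collars. So they are holomorphic in $b$, and hence so is the difference of the free energies at $\theta=1$ and $\theta=0$. At $\theta=0$ the pieces decouple. Discs of the first kind contribute holomorphic functions. The other pieces are parts of Weber and Bessel curves and contribute $\varepsilon_jG_g(t_j)$.

\emph{Step 5: genus one.} Discs of the first kind contribute holomorphic terms to $\langle\Psi_\partial,\omega_{1,1}\rangle$. Fix one of the other pieces, drop the index $j$, and rescale by $w_+=\sqrt\tau\,\hat\zeta$ or $\zeta=\sqrt\tau\,\hat\zeta$. With suitable signs for $t$, define $\eta$ as follows:
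\[
\begin{array}{lll}
\text{node:}& M_0\varpi=-\dfrac t2\,(\hat\zeta-\hat\zeta^{-1})^2\,\eta,&\quad\eta=\dfrac{d\hat\zeta}{\hat\zeta};\\[3mm]
\text{tangency:}& M_0\varpi=t\,\hat\zeta^2\,\eta,&\quad\eta=\dfrac{d\hat\zeta}{\hat\zeta^2-1}.
\end{array}
\]
For a holomorphic vector field $\partial$, the form $\Omega_\partial^\odd-(\partial t)\eta$ is holomorphic and exact on the piece. It is tame; at a tangency this holds because $\sqrt\tau\,\partial t$ is holomorphic. The even part of $\Omega_\partial$ does not contribute to the pairing. So, up to a holomorphic one-form, the piece contributes $J\,dt$ to $dF_1$, where $J$ is its part of $\langle\int\eta,\omega_{1,1}\rangle$. By \eqref{eq:TR},
\[
J=\sum_{o\text{ in the piece}}\Res_{q=o}\frac{\frac12\int_{\sigma q}^q\eta}{2\vartheta^\odd(q)}\,B(q,\sigma q).
\]
On fixed compact sets in $\hat\zeta$ we have $M/M_0=1+O(|\tau|^{1/2})$. Also $B-B^0=O(|\tau|)$ there, by \eqref{eq:laurent} in two variables. Thus, up to $O(|\tau|^{1/2})$, the product $tJ$ equals
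\[
2\Res_{r=0}\frac{r\,dr}{16\sinh^4r}=-\frac1{12}
\qquad\text{or}\qquad
\Res_{\hat\zeta=0}\frac{(\hat\zeta+\hat\zeta^3/3)(\hat\zeta^2-1)}{8\hat\zeta^4}\,d\hat\zeta=\frac1{12},
\]
at a node (where $\hat\zeta=\pm e^r$) or at a tangency, respectively. The function $tJ+\varepsilon/12$ is single-valued and bounded, so it extends holomorphically, and it vanishes on $\{\tau=0\}$. Its product with $dt/t$ is therefore holomorphic. Hence $dF_1+\sum_j\frac{\varepsilon_j}{12}\,dt_j/t_j$ is holomorphic.

\emph{Step 6: removing the assumptions on $d\xi$.} Take small neighborhoods of the nodes and of the zeros of $d\xi$ on $C_0\setminus D$, in charts with $e=0$. On them replace $\xi$ by $\xi+\kappa z$, keeping $z$, $B$, and $\Omega_\partial$. This changes $\vartheta$ by an exact form and does not change the $t_j$. For small $\kappa$ and $b$, no ramification point crosses the boundary of these neighborhoods.

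The assumptions of Steps~1--5 hold on $C_0$ for all but finitely many small $\kappa$. Indeed, it suffices to exclude the critical values of $-d\xi/dz$ and its values on the nodal branches. Those steps use only the local data; in genus one they apply to the one-form in \eqref{eq:Fg}, whether or not it is closed. Choose a small circle $|\kappa|=\kappa_0$ that avoids the excluded values. By compactness, the remainders are holomorphic in $(b,\kappa)$ for $b$ near $0$ and $\kappa$ near this circle. For $b\notin\Disc$ they are holomorphic on $|\kappa|\leq\kappa_0$, by Lemma~\ref{lem:collide}. Cauchy's formula in $\kappa$ gives the extension at $\kappa=0$.
\end{proof}

\section{Local models and their Darboux coordinates}\label{sec:models}

This section constructs the models and the coordinates $(u,c,m)$. All of its results concern the classical geometry of the curves.

\subsection{Poisson deformations of a curve germ}

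Let $C=\{E_0=0\}$ be a reduced germ at a special point $p$. Use a chart centered at $p$, with $e=1$ exactly when $p\in D$, and the Poisson bracket $\{E,\psi\}=\xi^e(E_z\psi_\xi-E_\xi\psi_z)$. Write $\Ocal$ for the local ring of the plane and $\mathfrak m$ for its maximal ideal. Multiplication by $d\xi/(\xi^e\partial_zE_0)$ gives an isomorphism
\[
\Ocal\big/\bigl(E_0\Ocal+\{E_0,\Ocal\}\bigr)\ \cong\ \Tcal_p:=\Kcal_C(D)/d\Ocal_C.
\]
Let $\Tcal^0_p\subset\Tcal_p$ consist of the classes of sections of $\Kcal_C$ with no residue on any branch. Let $L_p\subset\Tcal_p^0$ consist of the classes of forms holomorphic on the normalization. Put $k_p=(C\cdot D)_p$. Then
\[
\dim L_p=\dim\Tcal_p^0/L_p=h_p,\qquad \dim\Tcal_p/\Tcal_p^0=r_p-1+k_p.
\]
A deformation of $C$ is \emph{miniversal} if $\partial\mapsto[\Omega_\partial]$ is a bijection from the tangent space of its base to $\Tcal_p$.

Intersect a deformation of $C$ with a small ball $U_p$. The $r_p$ boundary circles are the \emph{links}. The \emph{masses} $m_p$ are the periods $\frac1{2\pi i}\oint\vartheta$ over $r_p-1$ of the links, together with the $k_p$ lower coefficients of the Weierstrass polynomial of $E(0,z;b)$ if $p\in D$. They are holomorphic in $b$. The equation $dm_p(\partial)=0$ says exactly that $\Omega_\partial$ is a section of $\Kcal$ on $C_b\cap U_p$ with zero periods on the links.

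For $e=0$, part (1) of the next lemma is the isochore versal deformation theorem \cite{CdV03,Gar04}.

\begin{lem}\label{lem:versal}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $E(\cdot\,;b)$, $b\in T$, and $E'(\cdot\,;\lambda)$, $\lambda\in\Lambda$, be deformations of $E_0$, the second one miniversal. There are a holomorphic germ $\phi\colon(T,0)\to(\Lambda,0)$ and a holomorphic family of Poisson isomorphisms $\chi_b$ near $p$, with $\chi_0=\mathrm{id}$, carrying $\{E(\cdot\,;b)=0\}$ to $\{E'(\cdot\,;\phi(b))=0\}$. They preserve all periods of $\vartheta$ and the values of $z$ at the punctures, and $d\phi_0$ preserves $[\Omega_\partial]$.
\item If $N$ is large and $E_1-E_0\in\mathfrak m^N$, a Poisson isomorphism fixing $p$ carries $\{E_0=0\}$ to $\{E_1=0\}$.
\item If $e=0$ and $C$ is analytically isomorphic to a quasi-homogeneous germ, its Poisson isomorphism class depends only on its analytic type.
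\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\mathcal E=E+E'-E_0$, a deformation over $T\times\Lambda$ with smooth total space. The relative version of $\Tcal_p$ for $\mathcal E$ is a finite module over the local ring of $T\times\Lambda$. For the submodule $\Kcal/d\Ocal$ this is Greuel's coherence theorem \cite{Gre75}, \cite[Chapter~8]{Loo84}. The quotient is the local ring of $\{\mathcal E=0\}\cap D$, which is finite by Weierstrass preparation. By Nakayama's lemma,
\[
\partial_{b_1}\mathcal E\equiv\sum_iv_i(b,\lambda)\,\partial_{\lambda_i}\mathcal E+\{\mathcal E,\psi\}\pmod{\mathcal E}
\]
for some holomorphic $v_i$ and $\psi$. So the vector field $\partial_{b_1}-\sum v_i\partial_{\lambda_i}-\{\cdot,\psi\}$ is tangent to $\{\mathcal E=0\}$. Its flow retracts the family to $b_1=0$. Repeat for the other coordinates of $T$, and restrict the composite to $\lambda=0$. The resulting maps $\chi_b$ are composites of Hamiltonian flows. These fix $D$ pointwise and change $\vartheta$ by the differential of a holomorphic function, which gives the remaining assertions.

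(2) The ideal $(E_0,\partial_zE_0,\xi^e\partial_\xi E_0)$ has finite colength. By finite determinacy (see \cite{Arn78} for $e=1$), some biholomorphism $\chi$ preserving $D$ carries the first germ to the second. For large $N$ it can be taken tangent to the identity to any prescribed order. Then $\chi^*d\vartheta-d\vartheta=d\eta$ with $\eta=\psi_0\,d\xi/\xi^e$, where $\psi_0$ vanishes to high order. The primitive of $\eta$ on the normalization of $C$ also vanishes to high order. So it lies in the conductor and is the restriction of some $\psi\in\mathfrak m^2$. Apply Moser's method with the primitive $\eta-d\psi$. Its vector field vanishes at $p$ and is tangent to $D$. It is tangent to $C$ because $\eta-d\psi$ pulls back to zero on $C$. Its flow corrects $\chi$ to a Poisson map.

(3) Given two area forms, use the $\C^*$-action to make them agree at $p$. The Lie derivative along the Euler field is invertible on two-forms. So their difference is $d\eta$, where $\eta$ is the contraction of a two-form with the Euler field. This $\eta$ vanishes at $p$ and pulls back to zero on $C$, and Moser's method applies again.
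\end{proof}

\subsection{Complete families}

Consider a spectral family, and fix a small ball $U_p$ at each special point of $C_0$. For $b\notin\Disc$ the Milnor fiber $C_b\cap U_p$ is connected of genus $h_p$. Fix a Lagrangian subspace of the homology of the normalization of $C_0$, with a basis represented outside the balls and away from the punctures and ends. We call these the \emph{exterior cycles}.

A \emph{marking} of a regular fiber consists of cycles $\alpha_i,\beta_i$, with $h_p$ pairs in each $(C_b\cap U_p)\setminus D$, such that $\alpha_i\cdot\beta_j=\delta_{ij}$ and $\alpha_i\cdot\alpha_j=\beta_i\cdot\beta_j=0$. Its polarization is spanned by the exterior cycles, the links, and the $\alpha_i$. Using the chart at $p$, put
\[
a_i=\frac1{2\pi i}\oint_{\alpha_i}\vartheta,\qquad a_i^D=\oint_{\beta_i}\vartheta.
\]

Let $V_b\subset H^0(\Kcal_{C_b})$ be the subspace of forms with zero periods on the links and the exterior cycles. A normalized differential of the second kind exists and is unique for given principal parts. Applied to the normalization of $C_0$, this gives an isomorphism
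\begin{equation}\label{eq:V0}
V_0\ \cong\ \bigoplus_p\Tcal_p^0/L_p .
\end{equation}
So $\dim V_0=h$. On a regular fiber, $V_b$ is dual to the span of the $\alpha_i$ and also has dimension $h$. By semicontinuity $\dim V_b=h$ for all $b$ near $0$.

\begin{defn}\label{def:complete}
The family is \emph{complete} if there is a submersion $s$ on $T$ such that $\partial\mapsto\Omega_\partial$ maps $\ker ds_b$ isomorphically onto $V_b$ for every $b$. The fibers of $s$ are the \emph{leaves}.
\end{defn}

In a complete family the masses are functions of $s$. For each marking, $(a,s)$ are local coordinates on $T\setminus\Disc$. Let $\Omega_i=d\Psi_i$ be the deformation form of $\partial/\partial a_i$. The bilinear relations give $\oint_{\beta_i}B=\Omega_i$, and $\langle\Psi_i,\omega_{g,n}\rangle=\oint_{\beta_i}\omega_{g,n}$ for stable correlators. Hence $\partial a_i^D/\partial a_j=\oint_{\beta_i}\oint_{\beta_j}B$. This is $2\pi i$ times a principal submatrix of the period matrix, so it is symmetric and all its principal minors are nonzero.

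Define $F_0$, up to a function of $s$, by $\partial F_0/\partial a_i=a_i^D$. Lemma~\ref{lem:variation}(1) then gives
\begin{equation}\label{eq:special}
\partial_{a_{i_1}}\cdots\partial_{a_{i_n}}F_g=\langle\Psi_{i_1}\otimes\cdots\otimes\Psi_{i_n},\omega_{g,n}\rangle\qquad(2g-2+n>0).
\end{equation}

\begin{prop}\label{prop:toric}
For a nonresonant framing, a neighborhood $T$ of a reduced mirror curve in its linear system is a complete spectral family without ends. Outside an analytic subset of codimension at least two, all fibers are elementary.
\end{prop}

\begin{proof}
\emph{Step 1: it is a spectral family.} The curves are ample divisors, hence connected, and they avoid the fixed points of $S$. Every component meets $D$, where $dx$ has a pole. So $x$ is nonconstant on each component. The general curve is regular by Bertini's theorem.

Let $\partial_y$ be the derivative at fixed $x$. It multiplies $X^kY^l$ by $l-fk$. By nonresonance these numbers take at least three values on $\Delta\cap\Z^2$, since their level sets contain no edge and at most two vertices. (If $f$ is not real they are all distinct. If $f$ is real, the maximum and the minimum are each attained at one vertex only.) So $P=\partial_yP=\partial_y^2P=0$ imposes three independent conditions at each point of the torus. Hence the general curve has simple ramification.

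\emph{Step 2: completeness.} Since $H^1(S,\Ocal_S)=0$ and $\Kcal_S=\Ocal_S(-D)$, adjunction shows that $\partial\mapsto\Omega_\partial$ identifies the tangent space of $T$ at $b$ with $H^0(\Kcal_{C_b}(D))$. Consider the map whose components are the masses, the values of $z$ at the remaining punctures, and the integrals of $dy\wedge dx$ over the tubes swept out by the exterior cycles. The kernel of its differential is $V_b$, which has constant dimension. The constant rank theorem gives $s$.

\emph{Step 3: codimension.} The polarizing line bundle of a toric surface is very ample, so being singular at a given smooth point of $S$ imposes three independent conditions. Curves singular at a point of $D$ therefore have codimension at least two. So do curves whose polynomial on some edge has a triple root. Finally, the pairs $(q,b)$ with $C_b$ singular at a point $q$ of the torus form a manifold of dimension $\dim T-1$. Its projection to $T$ is an immersion exactly where $q$ is a node. The image of the remaining pairs has dimension at most $\dim T-2$.
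\end{proof}

\subsection{Models}

\begin{defn}
A \emph{model} of a germ $(C,p)$ is a complete spectral family over a polydisc $\Lambda$, with chosen exterior cycles, whose central curve has only one special point. The germ at that point must be Poisson isomorphic to $(C,p)$, and the family must be a miniversal deformation of it.
\end{defn}

\begin{prop}\label{prop:models}
Every germ has a model. For a simple singularity off $D$ one may take $E_0+\sum_i\lambda_ie_i=0$, with $\vartheta=y\,dx$. Here $E_0$ is the appropriate one of
\[
y^2-x^{n+1},\qquad y^{n-1}+x^2y,\qquad y^3+x^4,\qquad y^3+x^3y,\qquad y^3+x^5,
\]
and the $e_i$ are a monomial basis of its Jacobian algebra.
\end{prop}

\begin{proof}
\emph{Step 1: the general case.} Place the germ at a point $p$ of the toric surface $\mathbb P^2$, in the torus if $e=0$ and on the smooth locus of $D$ if $e=1$. Consider the curves of degree $d$ whose equation agrees with a scalar multiple of $E_0$ modulo $\mathfrak m^N$. For large $d$, the only base point of this system is $p$. By Bertini's theorem a general member is a reduced mirror curve with no other special point. Its germ at $p$ is the given one, by Lemma~\ref{lem:versal}(2).

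By Proposition~\ref{prop:toric}, its neighborhood $T'$ among all curves of degree $d$ is complete. For large $d$ the tangent space of $T'$ at $0$ surjects onto $\Tcal_p$, because the kernel of $\Ocal\to\Tcal_p$ contains a power of $\mathfrak m$. By \eqref{eq:V0}, $V_0$ injects into $\Tcal_p$. So some subspace containing $V_0$ maps isomorphically onto $\Tcal_p$. Let $\Lambda\subset T'$ be a smooth union of leaves tangent to this subspace. It has regular fibers, by Lemma~\ref{lem:versal}(1). The leaves do not depend on the framing, so we may choose a nonresonant framing for which one regular fiber has simple ramification. Then $\Lambda$ is a model.

\emph{Step 2: simple singularities.} By Lemma~\ref{lem:versal}(3) the germ is $\{E_0=0\}$. Give $x$ and $y$ the weights for which $E_0$ is homogeneous and $y\,dx$ has weight one. The $\lambda_i$ then have weights in $(0,2)$. So the equation stays monic in $y$, and for large $|x|$ the curve is an unramified covering of the $x$-plane with $r_p$ components. Fill in each with an end, using a root of $1/x$ as coordinate.

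In type $A$ the ramification is simple on regular fibers. In the other types the $e_i$ include $1$ and $y$. So $E=E_y=E_{yy}=0$ has codimension three in $\C^2\times\Lambda$, and the general fiber has simple ramification.

The space $E_0\Ocal+\{E_0,\Ocal\}$ lies in the Jacobian ideal, and both have codimension $2h_p+r_p-1$. So they are equal and the family is miniversal. The deformation form of $\partial/\partial\lambda_i$ has weight $1-\operatorname{wt}\lambda_i$. The forms of negative weight are holomorphic at the ends, and at $\lambda=0$ they give a basis of $\Tcal_p^0/L_p$. Hence the family is complete, with $s$ consisting of the $\lambda_i$ of weight at most one.
\end{proof}

The two-form in the next lemma is that of Varchenko and Givental \cite{VG82}; see also \cite{CMS16}.

\begin{lem}[Darboux coordinates]\label{lem:darboux}
A model has holomorphic coordinates $(u,c,m)$, with $u,c\in\C^{h_p}$ and $m$ the masses, such that:
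\begin{enumerate}[label=\textup{(\arabic*)}]
\item the leaves are the level sets of $(c,m)$;
\item on the level sets of $m$, for every marking, $\sum da_i^D\wedge da_i=\sum dc_i\wedge du_i$;
\item at the origin, $du$ vanishes on $L_p\subset\Tcal_p$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the two-form.} By miniversality $m$ is a submersion, and $\ker dm=\Tcal_p^0$ at the origin. For $\partial,\partial'\in\ker dm$ put
\[
\varsigma(\partial,\partial')=\frac1{2\pi i}\oint_{\rm links}\Psi_{\partial}\,\Omega_{\partial'},
\]
with the links oriented as the boundary. This is well defined because the link periods vanish, and it is holomorphic on all of $\Lambda$. On a regular fiber, the bilinear relation for the Milnor fiber gives $\varsigma=\sum da_i^D\wedge da_i$. So $\varsigma$ is closed on the level sets of $m$. It vanishes on the leaves, because $\partial a^D/\partial a$ is symmetric.

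\emph{Step 2: nondegeneracy.} At the origin, $\varsigma$ is the pairing $\sum\Res(\int\eta)\,\eta'$ on $\Tcal_p^0$, summed over the branches. Suppose $\eta=d\psi$ pairs to zero with every residue-free section $\eta'$ of $\Kcal_C$. Then the functional $\eta'\mapsto\sum\Res\psi\eta'$ on $\Kcal_C$ is a combination of the residues. After adding a constant to $\psi$ on each branch, it is zero. By Rosenlicht duality \cite[Chapter~IV]{Ser88}, $\psi\in\Ocal_C$, so $[\eta]=0$. Thus $\varsigma$ is nondegenerate near the origin. The subspace $L_p$ is isotropic of half dimension, and by \eqref{eq:V0} it is transverse to the leaf.

\emph{Step 3: the coordinates.} Complete $m$ to coordinates $(c,m)$ on the space of leaves. On the level sets of $m$, choose a primitive of $\varsigma$ depending holomorphically on $m$. It is closed on the leaves. After subtracting an exact form it vanishes on them, and so equals $-\sum u_i\,dc_i$. This gives (2), and nondegeneracy shows that $(u,c,m)$ are coordinates. The Lagrangian $L_p$ has an equation $du=A\,dc$ with $A$ a symmetric matrix. Replacing $u$ by $u-Ac$ gives (3).
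\end{proof}

For a simple singularity the construction respects the weights. The $c_i$ are the $\lambda_i$ of weight less than one, and $\operatorname{wt}u_i=2-\operatorname{wt}c_i$. For the cusp $y^2=x^3+cx+u$, parametrize the central curve by $(x,y)=(w^2,w^3)$. The deformation forms of $\partial_c$ and $\partial_u$ are $dw$ and $dw/w^2$. Since $\varsigma$ has weight two, $\varsigma=dc\wedge du$, so $c$ and $u$ are already the required coordinates.

We regard the free energies $F_g^p$ of a model as functions of $(a,c,m)$. By Lemma~\ref{lem:darboux}(2) we can normalize $F_0^p$, up to a function of $m$, by
\begin{equation}\label{eq:F0p}
dF_0^p=a^D\cdot da+u\cdot dc\qquad\text{at fixed }m.
\end{equation}

Now take a complete family over $T$, and choose a model $\Lambda_p$ for each special point of $C_0$. Lemma~\ref{lem:versal}(1) gives a map $\phi\colon T\to\prod_p\Lambda_p$. It comes with identifications of the curves inside the balls, which match markings, special points, periods, and masses. Pull back the functions $u=(u_p)$ and $c=(c_p)$ to $T$ by $\phi$.

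\begin{lem}\label{lem:H0}
The functions $(u,s)$ are coordinates on $T$, and there is $H_0\in\Ocal(T)$ with $c=\partial H_0/\partial u$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:darboux}(3), $du$ induces an isomorphism $\bigoplus_p\Tcal_p^0/L_p\to\C^h$. By \eqref{eq:V0}, $u$ is therefore a coordinate system on the central leaf. On each leaf of $T$ the masses are constant and $\partial a^D/\partial a$ is symmetric. So $\sum dc_i\wedge du_i=0$ on the leaves, first off $\Disc$ and then everywhere by continuity. The Poincar\'e lemma with parameters gives $H_0$.
\end{proof}

\section{Assembly of the gap}\label{sec:assembly}

This section proves the main theorem and derives its explicit forms for nodal curves and simple singularities.

\subsection{Formal Gaussian integrals and changes of marking}

Let $W=\sum_{g\geq0}\hbar^{2g-2}W_g(w)$, and fix a nondegenerate critical point of $W_0$. The formal integral $\int e^Wdw$ is $\exp\sum\hbar^{2g-2}\widetilde W_g$, where, at the critical point,
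\[
\widetilde W_0=W_0,\qquad
\widetilde W_1=W_1-\tfrac12\log\det W_0'',\qquad
\widetilde W_g=\sum_{\Gamma}\frac{\operatorname{Cont}\Gamma}{|\operatorname{Aut}\Gamma|}\quad(g\geq2).
\]
The sum runs over connected stable graphs of genus $g$ without legs. A vertex of genus $k$ and valence $n$ carries the $n$-th derivative of $W_k$, and an edge carries $-(W_0'')^{-1}$. The graph without edges contributes $W_g$. All other graphs have only vertices of genus less than $g$.

Formal integrals satisfy Fubini's theorem whenever the inner and total Hessians are nondegenerate. Indeed, in each genus this is a rational identity in finitely many Taylor coefficients. It holds by Laplace's method when the coefficients are real and the Hessian is negative definite, and such coefficients are Zariski dense.

The next transformation law is known \cite{ABK08,EMO07,EO07}. We derive it in the form we need, with the dependence on $s$ included.

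\begin{lem}[Change of marking]\label{lem:fourier}
In a complete family, replace $(\alpha_i,\beta_i)$ by $(\beta_i,-\alpha_i)$ for $i$ in a set $K$. The new partition function is
\[
Z'(a',s)=\int Z(a,s)\exp\Bigl(-2\pi i\,\hbar^{-2}\sum_{j\in K}a_ja_j'\Bigr)\prod_{j\in K}da_j,
\]
where $a_j'=a_j$ for $j\notin K$. For a model this is compatible with the normalization \eqref{eq:F0p}.
\end{lem}

\begin{proof}
The critical point is given by $a_j^D=2\pi i\,a_j'$. The critical value $F_0-\sum_Ka_ja_j^D$ has the new dual periods as its $a'$-derivatives, and it has the same $s$-derivatives as $F_0$. This settles genus zero and the last assertion.

By Lemma~\ref{lem:collide} we may assume the ramification is simple. Let $F_0''$ be the Hessian in the variables $a_j$, $j\in K$, and put $\kappa=-(F_0'')^{-1}$. The new bidifferential is the value at $\theta=1$ of
\[
B^\theta=B+\theta\sum_{i,j\in K}\kappa_{ij}\,\Omega_i\otimes\Omega_j .
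\]
Put $\Psi_w=\sum_Kw_j\Psi_j$ and
\[
\mathcal F(w,\theta)=\sum_{2g-2+n>0}\frac{\hbar^{2g-2}}{n!}\langle\Psi_w^{\otimes n},\omega^\theta_{g,n}\rangle.
\]
Lemma~\ref{lem:variation}(2) gives $\partial_\theta e^{\mathcal F}=\frac{\hbar^2}2\sum\kappa_{ij}\partial_{w_i}\partial_{w_j}e^{\mathcal F}$. By \eqref{eq:special}, the coefficients of $\mathcal F(w,0)$ are the derivatives of the $F_g$. Wick's theorem identifies $\mathcal F(0,1)$ with the graph sum, which is the claim for $g\geq2$.

In genus one, both parts of Lemma~\ref{lem:variation} give, for every tangent vector $\partial$ of the base,
\[
\partial F_1'-\partial F_1=\tfrac12\sum\kappa_{ij}\langle\Psi_\partial\otimes\Psi_i\otimes\Psi_j,\omega_{0,3}\rangle
=\tfrac12\sum\kappa_{ij}\,\partial(F_0'')_{ij}
=-\tfrac12\,\partial\log\det F_0''.\qedhere
\]
\end{proof}

\subsection{The general gap}

Keep the notation of Lemma~\ref{lem:H0}, and put $F_g^\loc=\sum_pF_g^p$ and $Z^\loc=\prod_pZ^p$.

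\begin{thm}[Gap at arbitrary reduced singularities]\label{thm:main}
Consider a complete spectral family whose fibers are elementary outside an analytic subset of codimension at least two. Choose models for the special points of $C_0$, and let $\phi$, $(u,s)$, and $H_0$ be as in Lemma~\ref{lem:H0}. There are holomorphic functions $H_g\in\Ocal(T)$, $g\geq1$, such that for every $b\in T\setminus\Disc$ and every marking of $C_b$,
\begin{equation}\label{eq:main}
Z(a,s)=\iint\exp\Bigl(\sum_{g\geq0}\hbar^{2g-2}H_g(u,s)-\hbar^{-2}\,u\cdot c\Bigr)\,Z^\loc\bigl(a,c,m(s)\bigr)\,du\,dc.
\end{equation}
The integral is taken at the critical point $(u(b),c(b))$, and the genus-zero term holds up to a function of $s$. The $H_g$ with $g\geq2$ are unique, and $H_1$ is unique up to a constant.
\end{thm}

\begin{proof}
\emph{Step 1: construction off the discriminant.} Fix a marking over a small open set in $T\setminus\Disc$. By Lemma~\ref{lem:H0} and \eqref{eq:F0p}, the point $(u(b),c(b))$ is a critical point of $H_0-u\cdot c+F_0^\loc$. Along a leaf, the critical value has differential $a^D\cdot da$, so it equals $F_0$ up to a function of $s$.

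Up to sign, the Hessian determinant is $\det A$, where $A=1-(\partial_c^2F_0^\loc)(\partial_u^2H_0)$. Differentiating $u=\partial_cF_0^\loc$ along a leaf of $T$ gives
\begin{equation}\label{eq:hessian}
A\cdot\Bigl(\frac{\partial u}{\partial a}\Bigr)_{s}=\Bigl(\frac{\partial u}{\partial a}\Bigr)_{c,m}.
\end{equation}
The Jacobian on the left is taken on the leaves of $T$, and the one on the right on the leaves of the models. On both kinds of leaves, $u$ and $a$ are coordinate systems. So $A$ is invertible.

In positive genus, \eqref{eq:main} therefore reads
\begin{equation}\label{eq:triangular}
\begin{aligned}
F_1&=F_1^\loc\circ\phi+H_1-\tfrac12\log\det A,\\
F_g&=F_g^\loc\circ\phi+H_g+\Gamma_g\qquad(g\geq2).
\end{aligned}
\end{equation}
Here $\Gamma_g$ is the sum over graphs with at least one edge. It is a polynomial in $(\det A)^{-1}$ and in the derivatives
\[
\partial_u^nH_k\quad\text{at fixed }s,\qquad
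(\partial_c^nF_k^\loc)\circ\phi\quad\text{at fixed }(a,m),
\]
with $k<g$ and $n\geq1$. These equations define $dH_1,H_2,H_3,\ldots$ uniquely on the marked open set.

\emph{Step 2: independence of the marking.} The group $Sp(2h_p,\Z)$ is generated by the stabilizer of the span of the $\alpha_i$ and the exchange $(\alpha,\beta)\mapsto(\beta,-\alpha)$. So all changes of marking are composites of two kinds.

The first kind preserves the span of the $\alpha_i$ modulo the links and the loops around the punctures. It does not change the polarizations. It changes $a$ by an invertible linear map plus a locally defined function of $m$. So it preserves the free energies of positive genus, the function $u=\partial_cF_0^\loc$, and the vector fields $\partial_c$ at fixed $(a,m)$. It therefore preserves \eqref{eq:triangular}.

The second kind is the exchange in one Milnor fiber. By Lemma~\ref{lem:fourier}, it acts on $Z$ and on $Z^\loc$ by the same Fourier transform in $a$. The rest of the integrand of \eqref{eq:main} does not involve $a$. Apply the transform to \eqref{eq:main} and interchange the integrals. This is allowed because $A$, $\partial_a^2F_0$, and $\partial_a^2F_0^\loc$, the last two in the transformed variables, are nondegenerate. We obtain \eqref{eq:main} for the new marking with the same $H_g$.

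By uniqueness, $dH_1$ and the $H_g$, $g\geq2$, do not depend on the marking. They are single-valued and holomorphic on $T\setminus\Disc$.

\emph{Step 3: extension across elementary fibers.} Let $b_1\in\Disc$ have an elementary fiber. The model fibers at $\phi(b_1)$ have the same special points, with the same $t_j$. The vanishing cycles of the nodes of $C_{b_1}$ are disjoint, so they span an isotropic subspace. Hence near $b_1$ we can choose a marking such that the $\alpha_i$ and the links span all these cycles in the rational homology of the Milnor fibers. We represent the $\alpha_i$ in the smooth locus of $C_{b_1}\setminus D$. The resulting polarizations are adapted, both at $b_1$ and at $\phi(b_1)$.

The functions $a_i$ are holomorphic near $b_1$. By Lemma~\ref{lem:B}, an element of $V_{b_1}$ with zero $\alpha$-periods vanishes. So $(a,s)$ are holomorphic coordinates at $b_1$. For the same reason $(a,c,m)$ are holomorphic coordinates at $\phi(b_1)$. By \eqref{eq:hessian}, $A$ is holomorphic and invertible near $b_1$.

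Apply Theorem~\ref{thm:elementary} to the family at $b_1$ and to the models at $\phi(b_1)$. For $g\geq1$, both
\[
F_g-\sum_j\varepsilon_jG_g(t_j)\qquad\text{and}\qquad F_g^\loc-\sum_j\varepsilon_jG_g(t_j)
\]
are holomorphic. So $F_g-F_g^\loc\circ\phi$ is holomorphic near $b_1$.

Each $t_j$ is a rational linear combination of the $a_i$, the link periods, and the values of $z$ at the punctures. Off the discriminant it is thus locally a function of $(a,m)$, and $\partial_ct_j=0$. Hence $\partial_c^nF_k^\loc$ is holomorphic near $\phi(b_1)$ for all $n\geq1$ and $k\geq1$. This also holds for $k=0$, since $\partial_cF_0^\loc=u$. By \eqref{eq:triangular} and induction on $g$, the form $dH_1$ and the functions $H_g$ extend holomorphically across $b_1$.

\emph{Step 4: conclusion.} The remaining points of $T$ lie in an analytic subset of codimension at least two. By Hartogs' theorem, $dH_1$ and the $H_g$, $g\geq2$, extend to all of $T$. The form $dH_1$ is closed and $T$ is a polydisc, so $H_1\in\Ocal(T)$.
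\end{proof}

Together with Proposition~\ref{prop:toric}, this proves Theorem~\ref{thm:intro-main}.

\begin{rem}\label{rem:converse}
Steps~2 and~3 can be read backwards. For any choice of $H_g\in\Ocal(T)$, $g\geq1$, the right side of \eqref{eq:main} obeys Lemma~\ref{lem:fourier} and has the gap of Theorem~\ref{thm:elementary} at every elementary fiber. So \eqref{eq:main} expresses exactly what these two properties imply near $C_0$.
\end{rem}

\subsection{Nodal curves}

Suppose all singular points of $C_0$ are nodes, so that $h=0$ and no marking is needed. For a special point $p$, let $z_1,\ldots,z_{k_p}$ be the values of $z$ at the nearby punctures, in the chart centered at $p$. If $p$ is a node, one of its branches is not tangent to $D$. Let $t_p$ be the period $\frac1{2\pi i}\oint\vartheta$ over the link of that branch. The \emph{vanishing periods} at $p$ are $t_p$ if $p\notin D$, and the $k_p$ functions $t_p-z_l$ if $p\in D$. A smooth point has none.

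\begin{cor}[Additive gap]\label{cor:nodal}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that all singular points of $C_0$ are nodes. For every $g\geq1$, the function
\[
F_g-\sum_p\Bigl(\ \sum_{t\text{ vanishing at }p}G_g(t)-\sum_{1\leq l<l'\leq k_p}G_g(z_l-z_{l'})\Bigr)
\]
extends holomorphically to $T$.
\end{cor}

\begin{proof}
Let $p$ be a node, and let $\Pi_p$ be the product of its vanishing periods. We claim that $\Pi_p=0$ exactly when the fiber is singular in $U_p$. It suffices to check this on a model, where the masses are coordinates. There $\Pi_p$ is $t_p$, or the value of the Weierstrass polynomial at $t_p$, so its zero set is a smooth hypersurface. The singular fibers also form a hypersurface. On a singular fiber the chosen link bounds a disc, which contains no puncture if $p\notin D$ and exactly one if $p\in D$. So $\Pi_p$ vanishes there, and the two hypersurfaces coincide.

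The displayed function is symmetric in the $z_l$. By the claim it is holomorphic and single-valued on $T\setminus\Disc$; for $g=1$ this applies to its differential. At an elementary fiber with a node in $U_p$, exactly one factor of $\Pi_p$ vanishes, and it is the period of the vanishing cycle. The differences $z_l-z_{l'}$ that vanish are those of the tangencies. So Theorem~\ref{thm:elementary} gives the extension across the elementary fibers, and Hartogs' theorem gives the rest.
\end{proof}

\subsection{Simple singularities}

Suppose the only special point of $C_0$ is a simple singularity off $D$, other than a node. Use the polynomial model. Write $\rho\cdot\lambda$ for the weighted action of $\rho>0$ on its base, and let $d\in(1,2)$ be the smallest weight of the $u_i$.

\begin{cor}[Scaling limit]\label{cor:ADE}
Under the hypotheses of Theorem~\ref{thm:main}, let $b$ range over a compact subset of $T$, with $\phi(b)=\rho\cdot\lambda$ and $\lambda$ in a compact set of marked regular points of the model. For $g\geq2$, as $\rho\to0$,
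\[
\rho^{2g-2}F_g(b)=F_g^p(\lambda)+O(\rho^{2d-2}).
\]
For a cusp, $d=6/5$, and more precisely
\[
\rho^{2g-2}F_g(b)=F_g^p(\lambda)+\frac{\rho^{2/5}}2\,\partial_u^2H_0(b)\Bigl(\partial_c^2F_{g-1}^p+\sum_{k=1}^{g-1}\partial_cF_k^p\,\partial_cF_{g-k}^p\Bigr)(\lambda)+O(\rho^{4/5}).
\]
\end{cor}

\begin{proof}
In \eqref{eq:main}, rescale $u$, $c$, $a$, and $m$ according to their weights, and $\hbar$ with weight one. By homogeneity the vertices of $Z^p$ become those at $\lambda$. The derivative $\partial_{u_{i_1}}\cdots\partial_{u_{i_n}}H_k$ is multiplied by $\rho$ to the power $2k-2+\sum_l\operatorname{wt}u_{i_l}$. These derivatives are bounded, by Theorem~\ref{thm:main}. For the stable types and for $(k,n)=(0,2)$, the exponent is at least $2d-2$.

An edge joining two vertices of $Z^p$ carries the matrix $(\partial_u^2H_0)A^{-1}$. So every graph, except the one contributing $F_g^p$, contains one of these small factors. For a cusp, the exponents below $4/5$ come only from graphs with a single such edge and no vertex of $H$. They give the displayed term.
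\end{proof}

\begin{rem}[The integral is necessary]\label{rem:necessary}
Suppose the special point is a cusp and $\partial_u^2H_0(0)\neq0$. We claim that $F_1-F_1^p\circ\phi$ is not holomorphic at $0$. Otherwise, by \eqref{eq:triangular}, the function
\[
\partial_c^2F_0^p=-\oint_\alpha\frac{x\,dx}y\Big/\oint_\alpha\frac{dx}y
\]
would be single-valued on the punctured central leaf. On that leaf $c=O(u)$, so the monodromy around $u=0$ is that of $y^2=x^3+u$ and preserves no rational line. By the Legendre relation the displayed ratio takes different values on different lines, which is a contradiction.

The hypothesis does occur. The class of a generator of $V_0$ in $\Tcal_p$ is proportional to $\bigl(w^{-2}+\partial_u^2H_0(0)\bigr)dw$. If the normalization of $C_0$ has genus one, changing the exterior cycle adds a nonzero holomorphic form to this generator. So $\partial_u^2H_0(0)$ vanishes for at most one choice of exterior cycle, up to sign.
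\end{rem}

\end{document}
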